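\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb R}\def\N{\mathbb N}\def\E{\mathbb E}\def\M{\mathbb M}
\def\HH{\mathscr H}\def\DD{\mathscr D}\def\F{\mathscr F}\def\U{\mathscr U}
\def\e{{\rm e}}\def\d{{\rm d}}\def\op{{\rm op}}\def\nn{\nabla}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\Ric}{Ric}\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lim}{Lim}

\title{\bf Harnack Inequality and Gaussian Structure of Eigenfunctions for Positive Curvature Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matrix form of the dimension-free Harnack inequality is used to determine the structure of eigenfunctions of large multiplicity for diffusion operators with curvature at least $K>0$, on manifolds of arbitrary dimension. Along the diffusion, a typical such eigenfunction with eigenvalue $\lambda$ is asymptotically a combination of Ornstein--Uhlenbeck processes with constant rates in $[K,\lambda-K]\cup\{\lambda\}$. The coefficients are independent of these processes and are martingales up to an exponential factor. The range of rates is optimal. A thin-shell estimate and a central limit theorem follow for all eigenvalues below the sharp threshold $2K$. The main step is a dimension-free substitute for Rellich's compactness theorem.
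\end{abstract}

\noindent AMS subject Classification: 58J65, 58J50, 60F05.\\
\noindent Keywords: Harnack inequality, Bakry--\'Emery curvature, eigenfunction, Ornstein--Uhlenbeck process.

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold of any dimension, with empty or convex boundary, and let $L=\Delta+\nn V$ for a smooth function $V$. We assume that
\begin{equation}\label{C}
\Ric-\Hess_V\ge K\quad\text{for a constant }K>0,
\end{equation}
and normalize $V$ so that $\mu(\d x)=\e^{V(x)}\d x$ is a probability measure. Denote by $P_t$ the (Neumann) semigroup and by $X_t$ the (reflecting) diffusion with initial law $\mu$.

Curvature lower bounds are equivalent to Harnack and gradient inequalities for $P_t$, see \cite{W97,W10} for constant bounds and \cite{ATW} for pointwise bounds. Under \eqref{C} these inequalities hold with the constants of the Ornstein--Uhlenbeck process, whatever the dimension. Our aim is to show that in high dimension the diffusion itself has an Ornstein--Uhlenbeck structure, and that this structure accounts for all eigenfunctions with bounded eigenvalue and large multiplicity.

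Consider a sequence $(M_n,L_n)$ satisfying \eqref{C} with the same $K$. The index $n$ is dropped from $L,\mu,P_t$ and $X_t$. Let $\varphi_{n,1},\dots,\varphi_{n,N_n}$ be orthonormal in $L^2(\mu)$, with
\begin{equation}\label{CL}
L\varphi_{n,i}=-\lambda_{n,i}\varphi_{n,i},\qquad N_n\to\infty,\qquad \max_i|\lambda_{n,i}-\lambda|\to0
\end{equation}
for some $\lambda<\infty$. For a standard Gaussian vector $\xi$ in $\R^{N_n}$, independent of $X$, put
$$U_n=N_n^{-1/2}(\varphi_{n,1},\dots,\varphi_{n,N_n}),\qquad f_n=\<\xi,U_n\>,\qquad R_n(s,t)=\<U_n(X_s),U_n(X_t)\>.$$
Thus $f_n$ is a typical element of the span of the $\varphi_{n,i}$.

Matrices carry the Hilbert--Schmidt norm $|\cdot|$, and $\|\cdot\|_p$ is the norm of $L^p(\mu)$. For a map $B$ from $M$ into a Euclidean space, $|\nn B|$ and $\|\nn B\|_\op$ are the Hilbert--Schmidt and operator norms of its differential. A sequence of such maps $B_n$ on $M_n$ is called \emph{diffuse} if
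$$\sup_n\mu\big(|B_n|^2+|\nn B_n|^2\big)<\infty,\qquad \mu\big(\|\nn B_n\|_\op^2\big)\to0.$$
The energy of a diffuse sequence is spread over more and more directions. The basic example is $y\mapsto y/\sqrt n$ on the $n$-dimensional Gaussian space.

\begin{thm}\label{T1}
Assume \eqref{C} and \eqref{CL}. After passing to a subsequence, there exist finitely or countably many integers $D_j\ge1$, weights $m_j>0$ with $\sum_jm_j=1$, and rates
\begin{equation}\label{R}
\theta_j\in[K,\lambda-K]\cup\{\lambda\},
\end{equation}
such that the following statements hold.
\begin{enumerate}
\item[$(1)$] For each $j$ there is a diffuse, uniformly bounded sequence $\Pi^j_n$ of maps from $M_n$ into the symmetric $N_n\times N_n$ matrices such that
\begin{gather*}
\|L\Pi_n^j+2\theta_j\Pi_n^j\|_2+\|\Pi^i_n\Pi^j_n-\delta_{ij}\Pi^j_n\|_2\to0,\qquad \mu(|\Pi^j_n|^2)\to D_j,\\
\mu(\<U_n,\Pi^j_nU_n\>)\to m_j,\qquad \lim_{l\to\infty}\lim_{n\to\infty}\Big\|U_n-\sum_{j\le l}\Pi^j_nU_n\Big\|_2=0.
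\end{gather*}
\item[$(2)$] There are $\R^{D_j}$-valued processes $(\psi^j_t)_{t\ge0}$ with $\E|\psi^j_t|^2=m_j$, such that the $\e^{(\lambda-\theta_j)t}\psi^j_t$ are martingales in a common filtration and, in finite-dimensional distributions,
$$R_n(s,t)\longrightarrow\sum_j\e^{-\theta_j|t-s|}\<\psi^j_s,\psi^j_t\>.$$
\item[$(3)$] Let $Z^j$ be stationary Ornstein--Uhlenbeck processes in $\R^{D_j}$ with covariance $\e^{-\theta_j|t-s|}I$, independent of each other and of $\psi$. The finite-dimensional distributions of $(f_n(X_t))_{t\ge0}$, conditioned on $\xi$, converge in probability to those of
$$\sum_j\<\psi^j_t,Z^j_t\>.$$
\end{enumerate}
If moreover $\theta_j=\lambda$ for all $j$, then $|U_n|^2\to1$ in $L^2(\mu)$, and the limit in $(3)$ is the one-dimensional Ornstein--Uhlenbeck process with rate $\lambda$.
\end{thm}

Statement (1) says that, up to a small error, $U_n$ takes its values in a subspace of bounded dimension which moves diffusely. This part is true for arbitrary Sobolev maps. It replaces Rellich's theorem, which has no dimension-free form.

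\begin{thm}\label{T2}
For any $K,\varepsilon>0$ and any function $\delta:\N\to(0,\infty)$ there exists $D_0$ with the following property. If $(M,L)$ satisfies \eqref{C}, $N\ge1$, and $U:M\to\R^N$ satisfies $\mu(|U|^2+|\nn U|^2)\le1$, then there exist an integer $D\le D_0$ and a map $\Pi$ from $M$ into the symmetric $N\times N$ matrices such that
$$0\le\Pi\le I,\quad \tr\Pi\le D,\quad \mu(|\nn\Pi|^2)\le D,\quad \mu(\|\nn\Pi\|_\op^2)\le\delta(D),\quad \mu(|U-\Pi U|^2)\le\varepsilon.$$
\end{thm}

\paragraph{Remark} (i) If $K$ itself is an eigenvalue, then $M$ splits off a Gaussian line \cite{CZ,GKKO}. If an eigenvalue is close to $K$, the law of its eigenfunction is close to Gaussian \cite{BF,FGS}. For other eigenvalues, Meckes \cite{M} derived approximate normality from the assumption that $|\nn f|^2$ is nearly constant, and verified it in examples. Gaussian limits are also known for particular families, such as spheres and classical groups \cite{Sh,CSUY}. Theorem \ref{T1} treats every $\lambda$ under \eqref{C} alone.

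(ii) The step from (2) to (3) is the classical argument for random projections \cite{Su,DF}. The device of projecting $UU^T$ onto a factor and taking spectral subspaces comes from the theory of compact extensions in ergodic theory \cite{F,Z}. The form of Theorem \ref{T2} is modelled on the strong regularity lemma \cite{AFKS}. The new ingredient is Proposition \ref{P2}, which follows from the Harnack inequality. The proofs use compactness and give no explicit value for $D_0$ or for the speed of convergence. The case $K\le0$ is not treated.

(iii) The constancy of the rates is an effect of the curvature. Let $Y$ be the diffusion generated by $\Delta$ on a closed manifold, let $a>0$ be a non-constant smooth function on it, and let $h$ be the normalized ground state of $-\Delta+a$. On the product with $\R^n$, the operator $\Delta+a(\Delta_y-y\cdot\nn_y)$ satisfies a log-Sobolev inequality uniformly in $n$ and has the eigenfunctions $hy_i$. Here $R_n(s,t)$ tends to $h(Y_s)h(Y_t)\exp[-\int_s^ta(Y_r)\,\d r]$, so the rate moves with the process.

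(iv) The next result shows that the range \eqref{R} cannot be reduced.

\begin{prp}\label{P1}
For any $\lambda\ge2K$ and $\theta\in[K,\lambda-K]$ there is a sequence satisfying \eqref{C} and \eqref{CL} for which $\theta$ must be one of the rates in Theorem \ref{T1}, and the limit law of $f_n$ is not Gaussian.
\end{prp}

\begin{proof}
Take $M_n=\R\times\R^n$ and $V(x,y)=-\frac12\{(\lambda-\theta)x^2+\theta|y|^2\}$ up to a constant. Then \eqref{C} holds. The variables $\hat x=\sqrt{\lambda-\theta}\,x$ and $\hat y=\sqrt\theta\,y$ are independent standard Gaussians under $\mu$, and the functions $\hat x\hat y_i$ are orthonormal eigenfunctions with eigenvalue $\lambda$. The limit law of $f_n$ is that of a product of two independent standard Gaussians, whose fourth moment is $9$.

Up to an error tending to $0$ in $L^2(\mu)$,
$$U_nU_n^T=\frac{\hat y\hat y^T-I}n+(\hat x^2-1)\frac{\hat y\hat y^T-I}n,$$
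and the two terms have eigenvalues $2\theta$ and $2\lambda$. Since the inner product of $U_nU_n^T$ with $\Pi^j_n$ tends to $m_j>0$, we must have $\theta_j\in\{\theta,\lambda\}$. As the limit is not Gaussian, not all $\theta_j$ equal $\lambda$.
\end{proof}

When $\lambda<2K$ the interval in \eqref{R} is empty. This gives the following thin-shell estimate and central limit theorem. By Proposition \ref{P1} and its proof, both fail at $2K$.

\begin{cor}\label{C1}
\begin{enumerate}
\item[$(1)$] Assume \eqref{C} and \eqref{CL} with $\lambda<2K$. Then, without passing to a subsequence, $f_n(X_t)$ converges in the sense of Theorem \ref{T1}$(3)$ to the Ornstein--Uhlenbeck process with rate $\lambda$.
\item[$(2)$] For any $\Lambda<2K$ and $\varepsilon>0$ there exists $N_0=N_0(K,\Lambda,\varepsilon)$ such that, whenever \eqref{C} holds and $\varphi_1,\dots,\varphi_N$ are $N\ge N_0$ orthonormal eigenfunctions with eigenvalues in $(0,\Lambda]$,
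$$\Big\|\frac1N\sum_{i=1}^N\varphi_i^2-1\Big\|_1\le\varepsilon,\qquad \E\,d_{BL}(\mu\circ f^{-1},\gamma)\le\varepsilon.$$
Here $f=N^{-1/2}\sum_i\xi_i\varphi_i$, $\gamma$ is the standard Gaussian law, and $d_{BL}$ is the bounded Lipschitz distance.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{T1}, every subsequence has a further subsequence with the stated limit and with $|U_n|^2\to1$. This proves (1).

Arguing by contradiction, we deduce that there are $\eta>0$ and $N_1$ such that the first bound in (2) holds with $\varepsilon/2$ for any family of at least $N_1$ eigenfunctions whose eigenvalues lie in a subinterval of $(0,\Lambda]$ of length at most $\eta$. Split a general family into at most $1+\Lambda/\eta$ such groups. The groups with fewer than $N_1$ members contribute at most $2N_1(1+\Lambda/\eta)/N$, so the first bound holds for large $N$. The second follows from the first by \eqref{Q} below with a single time, which uses only orthonormality.
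\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

By scaling we take $K=1$. We use the following standard consequences of \eqref{C}, valid for $t>0$; see \cite[Chapters 4 and 5]{BGL}, and \cite{W10,W14} for convex boundaries:
\begin{gather}
|\nn P_tg|\le\e^{-t}P_t|\nn g|,\label{G}\\
(\e^{2t}-1)|\nn P_tg|^2\le P_tg^2-(P_tg)^2\le(1-\e^{-2t})P_t|\nn g|^2,\label{PO}\\
|\nn P_tg|^2\le\frac{2P_tg}{\e^{2t}-1}\big\{P_t(g\log g)-(P_tg)\log P_tg\big\},\qquad g>0,\label{H}\\
\Var_\mu(g)\le\mu(|\nn g|^2),\qquad \|P_tg\|_{1+\e^{2t}}\le\|g\|_2.\label{HY}
\end{gather}
Inequality \eqref{H} is the differential form of the dimension-free Harnack inequality of \cite{W97}.

We first extend \eqref{H} to matrices and prove Theorem \ref{T2}. The remaining subsections prove statements (1), (2) and (3) of Theorem \ref{T1}, and finally the range \eqref{R}.

\subsection{A Harnack inequality for matrices}

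\begin{lem}\label{L1}
Let $B\in L^2(\mu)$ take values in the nonnegative symmetric matrices of any size. For all $t>0$ and $\kappa\ge0$,
$$\|\nn P_tB\|_\op^2\le\frac4{\e^{2t}-1}\big\{\kappa|P_tB|^2+\e^{-\kappa}P_t|B|^2\big\}\quad\mu\text{-a.e.}$$
\end{lem}

\begin{proof}
Let $g$ be bounded and bounded away from $0$. By Jensen's inequality, the expression in braces in \eqref{H} is at most $(P_tg)\log\{P_tg^2/(P_tg)^2\}$. Since $\log r\le\kappa+\e^{-\kappa}r$,
$$|\nn P_tg|^2\le\frac2{\e^{2t}-1}\big\{\kappa(P_tg)^2+\e^{-\kappa}P_tg^2\big\}.$$
By truncation this holds a.e.\ for all $0\le g\in L^2(\mu)$.

Let $S$ be a symmetric matrix with $|S|=1$, and let $S_\pm$ be its positive and negative parts. The functions $g_\pm=\<S_\pm,B\>$ satisfy $0\le g_\pm\le|S_\pm||B|$ and $P_tg_\pm\le|S_\pm||P_tB|$. Apply the last inequality to both, use $(|S_+|+|S_-|)^2\le2$, and take the supremum over a countable dense set of $S$.
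\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Consider any sequence $(M_n,L_n)$ satisfying \eqref{C}. Fix a free ultrafilter $\U$ on $\N$ and write $\Lim$ for the limit along $\U$. Until the subsequence is chosen in \S\ref{S4}, all limits in $n$ are taken along $\U$.

Let $F=(F_n)$ be a sequence of Euclidean spaces. The bounded sequences $B=(B_n)$ with $B_n\in L^2(\mu;F_n)$ form, modulo null sequences, a Hilbert space with norm $\|B\|=\Lim\|B_n\|_2$. Let $\HH(F)$ be the closed subspace of those $B$ for which $P_tB\to B$ as $t\to0$. On $\HH(F)$, $P_t$ is a strongly continuous semigroup of self-adjoint contractions. Since
$$\|P_tB_n-B_n\|_2^2\le t\,\mu(|\nn B_n|^2),\qquad \mu(|\nn P_tB_n|^2)\le\frac{\|B_n\|_2^2}{2t},$$
the sequences bounded in $W^{1,2}$ are dense in $\HH(F)$, and
$$\mathfrak n_t(B):=\Lim\mu\big(\|\nn P_tB_n\|_\op^2\big)^{1/2}$$
is a continuous seminorm on $\HH(F)$ for each $t>0$. Define
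$$\DD(F)=\{B\in\HH(F):\ \mathfrak n_t(B)=0\text{ for all }t>0\}.$$
This is a closed $P_t$-invariant subspace. It contains the diffuse sequences, because \eqref{G} gives $\|\nn P_tB_n\|_\op\le P_t\|\nn B_n\|_\op$. They are dense in it, because $P_tB$ is diffuse for $B\in\DD(F)$. We record four elementary facts.

\begin{enumerate}
\item[(a)] Let $\Phi_n:F_n\to F_n'$ be uniformly Lipschitz with $\Phi_n(0)=0$. By the chain rule and density, $B\mapsto(\Phi_n(B_n))$ maps $\HH(F)$ continuously into $\HH(F')$, and $\DD(F)$ into $\DD(F')$. This applies to the radial truncation $B^{(r)}$ of $B$ at level $r$. Moreover $B^{(r)}\to B$ as $r\to\infty$: this holds for $P_tB$ by \eqref{HY}, hence for $B$ by density.

\item[(b)] By \eqref{HY}, $\DD(\R)$ consists of the constants. So if $B\in\DD(F)$ and the $\Phi_n$ in (a) are real-valued, then $\Phi_n(B_n)$ converges in $L^2$ to a constant. In particular $|B_n|\to\|B\|$. Elements of $\DD(F)$ will always be represented by uniformly bounded maps.

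\item[(c)] Let $E_n=\R^{N_n}$, let $\M_n$ be the space of $N_n\times N_n$ matrices, and write $\HH=\HH(\M)$, $\DD=\DD(\M)$. By (a) and (b), $\DD$ is closed under transposition and pointwise products, with $\|ab\|\le\|a\|\|b\|$, and it acts by multiplication on $\HH$ and $\HH(E)$. Multiplication by $a\in\DD$ and its adjoint both preserve $\DD$. Hence the orthogonal projection $\pi:\HH\to\DD$ satisfies
$$\pi(aB)=a\pi(B),\qquad\pi(Ba)=\pi(B)a,\qquad\pi(B^T)=\pi(B)^T.$$
Call $B\in\HH$ \emph{nonnegative} if it has a representative with values in the nonnegative symmetric matrices. A Lipschitz function on $\R$ acts on symmetric matrices with the same Lipschitz constant for $|\cdot|$. So the nonnegative elements form a closed cone. This cone is preserved by $\pi$: the negative part $a$ of $\pi(B)$ lies in $\DD$, and $0\le\<B,a\>=\<\pi(B),a\>=-\|a\|^2$.

\item[(d)] Let $a\in\DD$ be nonnegative. The $i$-th largest eigenvalue of a symmetric matrix is a $1$-Lipschitz function of the matrix. By (b), the $i$-th largest eigenvalue of $a_n$ converges in $L^2$ to a constant $w_i$, and $\sum_iw_i^2\le\|a\|^2$. We call the $w_i$ the eigenvalues of $a$.

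Let $J$ be an interval whose endpoints lie in $(0,\infty]$ and differ from all $w_i$, and suppose it contains $d$ of the $w_i$, counted with multiplicity. Define $1_J(a)$ to be the spectral projection $1_J(a_n)$ where this has rank $d$, and $0$ elsewhere. Outside sets whose measure tends to $0$, it equals $\chi(a_n)$ for a Lipschitz function $\chi$ vanishing near $0$. Thus $1_J(a)\in\DD$; we call it a projection of rank $d$. Approximating $\chi(r)/r$ uniformly by polynomials, we see that $1_J(a)$ is a limit in $\DD$ of polynomials in $a$ without constant term.
\end{enumerate}

\begin{prp}\label{P2}
If $B\in\HH$ is nonnegative and $\pi(B)=0$, then $B=0$.
\end{prp}

\begin{proof}
Suppose $B\ne0$. Let $\nu$ be its spectral measure, so that $\|P_rB\|^2=\int\e^{-2sr}\nu(\d s)$, and let $s_0=\min\operatorname{supp}\nu$. Then $\|P_rB\|\le\e^{-s_0r}\|B\|$. Integrating Lemma \ref{L1} with $\kappa=2s_0r$ gives
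$$\mathfrak n_r(B)^2\le\frac{4(2s_0r+1)}{\e^{2r}-1}\,\e^{-2s_0r}\|B\|^2.$$
Hence, for some constant $C$,
\begin{equation}\label{D}
\mathfrak n_r(B)\le C\e^{-(s_0+3/4)r},\qquad r\ge1.
\end{equation}

We show that the bottom part of the spectrum of $B$ lies in $\DD$, using Phragm\'en's inversion formula for the Laplace transform. Let $b=s_0+\frac12$ and
$$G_t=\big(I-\exp[-\e^{bt}P_t]\big)B=\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}\e^{kbt}P_{kt}B.$$
As $t\to\infty$, the functions $s\mapsto1-\exp[-\e^{(b-s)t}]$ converge boundedly to $1_{\{s<b\}}+(1-\e^{-1})1_{\{s=b\}}$. By the spectral theorem, $G_t$ converges in $\HH$ to some $G$ with $\<G,B\>\ge\nu([0,b))>0$. On the other hand, for $r>0$ and $t\ge1$, \eqref{D} yields
$$\mathfrak n_r(G_t)\le\sum_{k\ge1}\frac{\e^{kbt}}{k!}\,\mathfrak n_{kt+r}(B)\le C\big(\exp[\e^{-t/4}]-1\big).$$
The right-hand side tends to $0$, so $G\in\DD$. This contradicts $\pi(B)=0$.
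\end{proof}

Now let $U\in\HH(E)$ be represented by a sequence bounded in $L^8$. Then $UU^T$ is the limit of $U^{(r)}(U^{(r)})^T$, so it belongs to $\HH$. The element $W=\pi(UU^T)$ is nonnegative and satisfies
\begin{equation}\label{W}
\<W,a\>=\Lim\mu(\<U_n,a_nU_n\>),\qquad a\in\DD.
\end{equation}
For $\tau>0$ which is not an eigenvalue of $W$, let $Q_\tau=1_{(\tau,\infty)}(W)$.

\begin{lem}\label{L2}
We have $\|U-Q_\tau U\|\to0$ as $\tau\to0$.
\end{lem}

\begin{proof}
The projections $Q_\tau$ increase as $\tau$ decreases, so $U_\tau=U-Q_\tau U$ is Cauchy in $\HH(E)$. Since $|U_\tau|\le|U|$ is bounded in $L^8$, the family $U_\tau U_\tau^T$ is Cauchy in $\HH$. Its limit $B$ is nonnegative. By (c),
$$\pi(U_\tau U_\tau^T)=(I-Q_\tau)W(I-Q_\tau)=:W_\tau,$$
and $W_\tau$ has a representative with $0\le W_\tau\le\tau I$. By \eqref{W}, $\|W_\tau\|^2=\<W,W_\tau\>\le\tau\|U\|^2$. Thus $\pi(B)=0$, and $B=0$ by Proposition \ref{P2}. Finally, $\|U_\tau\|^2\le\|U_\tau U_\tau^T\|\to0$.
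\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that the assertion with $D_0=n$ fails for $(M_n,L_n,U_n)$. Then $U=(U_n)\in\HH(E)$. Choose $r$ with $\|U-U^{(r)}\|\le\sqrt\varepsilon/4$. Lemma \ref{L2} gives a projection $Q\in\DD$, of some rank $d$, with $\|U^{(r)}-QU^{(r)}\|\le\sqrt\varepsilon/4$. Choose $s\in(0,1)$ with $r\|P_sQ-Q\|\le\sqrt\varepsilon/4$, and put $\Pi_n=P_sQ_n$.

Then $0\le\Pi_n\le I$, $\tr\Pi_n\le d$ and $\mu(|\nn\Pi_n|^2)\le d/s$. Moreover $\mu(\|\nn\Pi_n\|_\op^2)\to0$ and $\|U-\Pi U\|\le3\sqrt\varepsilon/4$. So for a fixed integer $D>d/s$, the map $\Pi_n$ has all the required properties for infinitely many $n$. This is a contradiction.
\end{proof}

\subsection{Proof of (1)}

From now on $U$ is given by \eqref{CL}. By \eqref{HY} and Minkowski's inequality, $U_n$ is bounded in every $L^p$, $p<\infty$. Also $U\in\HH(E)$, $\|U\|=1$ and $P_tU=\e^{-\lambda t}U$.

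Let $\F_t$ be the filtration of $X$. For a sequence of maps $B$, write $B[t]=B_n(X_t)$. For two sequences of random vectors, write $Y\approx Y'$ if $\Lim\E|Y_n-Y_n'|^2=0$. All variables below are bounded in every $L^p$, so the relation $\approx$ is compatible with products.

\begin{lem}\label{L3}
Let $b\in\DD$ and $s\le t$. Let $A_n$ be $\F_s$-measurable random linear maps from $\M_n$ to Euclidean spaces, whose Hilbert--Schmidt norms are bounded in $L^4$. Then
$$A\,b[t]\approx A\,(P_{t-s}b)[s].$$
If instead $A_n$ is a function of $X_t$, then $A\,b[s]\approx A\,(P_{t-s}b)[t]$.
\end{lem}

\begin{proof}
Since $b$ is bounded, we may assume by truncation that $|A_n|\le C$. By density we may then assume that $b$ is diffuse. We have $|A_n\nn b_n|\le|A_n|\,\|\nn b_n\|_\op$. So the Markov property and the second inequality in \eqref{PO} give
$$\E\big|A_n\{b_n(X_t)-P_{t-s}b_n(X_s)\}\big|^2\le C^2\mu(\|\nn b_n\|_\op^2)\to0.$$
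The second statement follows by reversibility.
\end{proof}

We apply the lemma to maps of the form $B\mapsto aBc$, where $a$ and $c$ are matrices or vectors. Such a map has Hilbert--Schmidt norm $|a||c|$.

\medskip
\emph{Step 1: multiplication by $W$ commutes with $P_t$.} For $b,c\in\DD$, Lemma \ref{L3} gives
$$U[0]^Tb[t]\,c[0]\approx\big(U^T(P_tb)c\big)[0],\qquad b[t]\,c[0]\,U[t]\approx\big(b(P_tc)U\big)[t].$$
Each relation evaluates $\Lim\E\<U[0],b[t]\,c[0]\,U[t]\>$. Using $P_tU=\e^{-\lambda t}U$, the symmetry of $P_t$ and \eqref{W}, we obtain
$$\e^{-\lambda t}\<W,(P_tb)c\>=\e^{-\lambda t}\<W,b(P_tc)\>.$$
This means that $\<WP_tb,c^T\>=\<P_t(Wb),c^T\>$ for all $c\in\DD$. Therefore $P_t(Wb)=WP_tb$. By (d) and transposition, every spectral projection $q=1_J(W)$ satisfies
\begin{equation}\label{CM}
P_t(qb)=qP_tb,\qquad P_t(bq)=(P_tb)q,\qquad b\in\DD.
\end{equation}

\emph{Step 2: splitting $q$ into eigenmaps.} Let $q=1_J(W)$ have rank $d\ge1$. Fix $t>0$ so small that $S=P_tq$ satisfies $\|S-q\|<1$. By \eqref{CM} we have $S=qSq$, and we represent $S$ by $q_n(P_tq_n)q_n$. By (b), $S$ has exactly $d$ positive eigenvalues. So $q$ is the sum of the spectral projections of $S$ belonging to its distinct positive eigenvalues.

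Let $p$ be one of these projections, with eigenvalue $\sigma$. Then $p=qpq$ and $Sp=pS=\sigma p$. We evaluate $Y=q[0]\,q[t]\,p[0]\,q[t]\,q[0]$ in two ways, using Lemma \ref{L3}. First,
$$Y=\big(q[0]\,q[t]\,p[0]\big)\big(p[0]\,q[t]\,q[0]\big)\approx(SpS)[0]\approx\sigma^2p[0].$$
Second, \eqref{CM} gives $q[t]\,p[0]\,q[t]\approx(P_tp)[t]$, so that
$$Y\approx q[0]\,(P_tp)[t]\,q[0]\approx(P_{2t}p)[0].$$
Hence $P_{2t}p=\sigma^2p$. By the spectral theorem there is $\theta\ge0$ such that $P_sp=\e^{-2\theta s}p$ for all $s\ge0$.

\medskip
\emph{Step 3: conclusion.} Take $\infty=\tau_0>\tau_1>\tau_2>\cdots\to0$, avoiding the eigenvalues of $W$. Apply Step 2 to each non-zero $q_k=1_{(\tau_k,\tau_{k-1})}(W)$, and enumerate the resulting projections as $p^1,p^2,\dots$, with ranks $D_j$ and rates $\theta_j$. Their representatives are mutually orthogonal at every point. With Lemma \ref{L2} we get
\begin{equation}\label{S}
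P_sp^j=\e^{-2\theta_js}p^j,\qquad \varepsilon_l:=\Big\|U-\sum_{j\le l}p^jU\Big\|\to0\quad(l\to\infty).
\end{equation}
Put $m_j=\|p^jU\|^2$, so that $\sum_jm_j=1$. If $p^j\le q_k$, then $m_j=\<W,p^j\>\ge\tau_kD_j>0$.

Finally, let $\Pi^j_n=\e^{2\theta_j}P_1p^j_n$. This is a diffuse representative of $p^j$. The function $(s-2\theta_j)\e^{-s}/(\e^{-s}-\e^{-2\theta_j})$ is bounded on $[0,\infty)$, so
$$\|L\Pi^j_n+2\theta_j\Pi^j_n\|_2\le C\|P_1p^j_n-\e^{-2\theta_j}p^j_n\|_2\to0.$$
This proves the relations in (1) along $\U$.

\subsection{Proof of (2) and (3)}\label{S4}

Choose measurable $N_n\times D_j$ matrices $O^j_n(x)$ with $O^j_n(O^j_n)^T=p^j_n$. Their columns are orthonormal outside sets whose measure tends to $0$. For $s\le t$ define
$$G^{ij}_{s,t}=O^i[s]^TO^j[t],\qquad V^j_{s,t}=\e^{\theta_j(t-s)}G^{jj}_{s,t}.$$
By Lemma \ref{L3} and \eqref{S},
$$G^{ij}_{s,t}(G^{ij}_{s,t})^T=O^i[s]^Tp^j[t]\,O^i[s]\approx\delta_{ij}\,\e^{-2\theta_j(t-s)}I.$$
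So $G^{ij}_{s,t}\approx0$ for $i\ne j$, and the square matrix $V^j_{s,t}$ is asymptotically orthogonal.

Next, $Y=(I-p^j[s])O^j[0]$ is bounded and $\F_s$-measurable. Hence
$$|Y^TO^j[t]|^2=\tr\big(Y^Tp^j[t]\,Y\big)\approx\e^{-2\theta_j(t-s)}\tr\big(Y^Tp^j[s]\,Y\big)=0.$$
Since $Y^TO^j[t]=G^{jj}_{0,t}-G^{jj}_{0,s}G^{jj}_{s,t}$, we obtain
\begin{equation}\label{CO}
V^j_{0,t}\approx V^j_{0,s}V^j_{s,t}.
\end{equation}

Now set
$$u^j_t=O^j[t]^TU[t],\qquad \psi^{j,n}_t=\e^{\theta_jt}\,O^j[0]^TU[t].$$
By \eqref{S}, $U[t]$ differs from $\sum_{i\le l}O^i[t]u^i_t$ by $\varepsilon_l$ in $L^2$, in the limit. Inserting this and letting $l\to\infty$ gives $\psi^{j,n}_t\approx V^j_{0,t}u^j_t$. In particular,
\begin{equation}\label{N}
\Lim\E|\psi^{j,n}_t|^2=m_j.
\end{equation}
By \eqref{CO}, for $s\le t$ we have
$$\<u^j_s,G^{jj}_{s,t}u^j_t\>\approx\e^{-\theta_j(t-s)}\<\psi^{j,n}_s,\psi^{j,n}_t\>.$$
The terms with $i\neq j$ vanish, so
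\begin{equation}\label{K}
\Lim\E\Big|R_n(s,t)-\sum_{j\le l}\e^{-\theta_j(t-s)}\<\psi^{j,n}_s,\psi^{j,n}_t\>\Big|\le2\varepsilon_l.
\end{equation}
Moreover, by the Markov property,
\begin{equation}\label{MG}
\E(\psi^{j,n}_t\,|\,\F_s)=\e^{\theta_jt}O^j[0]^T(P_{t-s}U)[s]\approx\e^{-(\lambda-\theta_j)(t-s)}\psi^{j,n}_s.
\end{equation}

The laws of the countable family $(\psi^{j,n}_t)$, with $t$ rational, are tight and so converge along $\U$. This convergence, the relations in (1), and \eqref{N}--\eqref{MG} at rational times are countably many conditions. We choose a subsequence along which they all hold.

Each $\psi^{j,n}_t$ is bounded in every $L^p$, so \eqref{N} and \eqref{MG} pass to the limit $\psi$. Thus $\e^{(\lambda-\theta_j)t}\psi^j_t$ is a martingale in the filtration of $\psi$, with a continuous second moment. It therefore extends to all $t\ge0$ by continuity in $L^2$. Now \eqref{K} gives (2) for rational times. The bound $\E|U_n(X_t)-U_n(X_s)|^2\le C|t-s|$ extends it to all times.

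To prove (3), fix $t_1,\dots,t_k\ge0$ and $a_1,\dots,a_k\in\R$. Let $Y_n=\sum_la_lU_n(X_{t_l})$, let $Y_n'$ be an independent copy, and put $\chi_n=\E(\e^{i\<\xi,Y_n\>}|\xi)$. By orthonormality, $\iint\<U_n(x),U_n(x')\>^2\mu(\d x)\mu(\d x')=1/N_n$. Hence
\begin{equation}\label{Q}
\E\chi_n=\E\,\e^{-|Y_n|^2/2},\qquad \E|\chi_n|^2=\E\,\e^{-|Y_n-Y_n'|^2/2},\qquad \E\<Y_n,Y_n'\>^2\to0.
\end{equation}
It follows that $\chi_n-\E\,\e^{-|Y_n|^2/2}\to0$ in $L^2$. Given $\psi$, the process $\sum_j\<\psi^j_t,Z^j_t\>$ is centered Gaussian, and its covariance is the limit kernel in (2). So by (2), $\E\,\e^{-|Y_n|^2/2}$ converges to the corresponding characteristic function of this process. This proves (3).

Suppose now that all $\theta_j$ equal $\lambda$. Then each $\psi^j$ is a martingale with constant second moment, hence is constant in time. So $R_n(1,1)-R_n(0,0)\to0$ in probability, and therefore in $L^2$. By \eqref{HY},
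$$2(1-\e^{-1})\Var_\mu(|U_n|^2)\le\E|R_n(1,1)-R_n(0,0)|^2\to0.$$
Thus $|U_n|^2\to1$, and the limit kernel in (2) is $\e^{-\lambda|t-s|}$.

\subsection{Proof of \eqref{R}}

Write $v(g)=P_1g^2-(P_1g)^2$. The two inequalities in \eqref{PO} combine to give
\begin{equation}\label{V}
0\le v(P_1g)\le\e^{-2}P_1v(g).
\end{equation}
Let $B\in\HH(F)$ satisfy $P_tB=\e^{-\beta t}B$. Let $A_n(x)$ be measurable linear maps on $F_n$ with operator norm at most $1$, and suppose that
$$\Lim\E|A_n(X_0)B_n(X_t)|^2=c\,\e^{-2\theta t},\qquad t\ge0,$$
with $c>0$. Apply \eqref{V} at the point $x$ to the components of $A_n(x)B_n(\cdot)$, sum, integrate over $x$, and pass to the limit. With $y=\e^{2(\beta-\theta)}$, and after division by $c\,\e^{-4\beta}$, this gives
$$0\le y-1\le\e^{-2}y(y-1).$$
Hence $\beta-\theta\in\{0\}\cup[1,\infty)$.

We use this twice, with $A_n$ the left multiplication by $(O^j_n)^T$. For $B=U$ we have $\beta=\lambda$, and \eqref{N} gives $\lambda-\theta_j\in\{0\}\cup[1,\infty)$. For $B=p^j$ we have $\beta=2\theta_j$ and
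$$\E|O^j[0]^Tp^j[t]|^2=\E|G^{jj}_{0,t}|^2\to D_j\e^{-2\theta_jt},$$
which gives $\theta_j\in\{0\}\cup[1,\infty)$.

It remains to exclude $\theta_j=0$. In that case $P_sp^j=p^j$ for all $s$, so by \eqref{HY} $p^j$ is represented by the constant matrices $\mu(p^j_n)$. Since $\mu(U_nU_n^T)=I/N_n$, we would get
$$m_j=\Lim\frac{\tr\mu(p^j_n)}{N_n}=0,$$
which is false. Therefore $\theta_j\in[1,\lambda-1]\cup\{\lambda\}$, and the proof of Theorem \ref{T1} is complete.\qed

\begin{thebibliography}{99}

\bibitem{AFKS} N. Alon, E. Fischer, M. Krivelevich, M. Szegedy, \emph{Efficient testing of large graphs,} Combinatorica {\bf 20} (2000), 451--476.

\bibitem{ATW} M. Arnaudon, A. Thalmaier, F.-Y. Wang, \emph{Equivalent Harnack and gradient inequalities for pointwise curvature lower bound,} arXiv:1209.6161.

\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators,} Springer, 2014.

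\bibitem{BF} J. Bertrand, M. Fathi, \emph{Stability of eigenvalues and observable diameter in RCD$(1,\infty)$ spaces,} arXiv:2107.05324.

\bibitem{CSUY} S. L. Cacciatori, T. Shioya, P. Ursino, S. Yokota, \emph{Gaussian pyramid limits of high-dimensional classical groups,} arXiv:2612.03419.

\bibitem{CZ} X. Cheng, D. Zhou, \emph{Eigenvalues of the drifted Laplacian on complete metric measure spaces,} Commun. Contemp. Math. {\bf 19} (2017), 1650001.

\bibitem{DF} P. Diaconis, D. Freedman, \emph{Asymptotics of graphical projection pursuit,} Ann. Statist. {\bf 12} (1984), 793--815.

\bibitem{FGS} M. Fathi, I. Gentil, J. Serres, \emph{Stability estimates for the sharp spectral gap bound under a curvature-dimension condition,} arXiv:2202.03769.

\bibitem{F} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions,} J. Analyse Math. {\bf 31} (1977), 204--256.

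\bibitem{GKKO} N. Gigli, C. Ketterer, K. Kuwada, S. Ohta, \emph{Rigidity for the spectral gap on RCD$(K,\infty)$-spaces,} Amer. J. Math. {\bf 142} (2020), 1559--1594.

\bibitem{M} E. Meckes, \emph{On the approximate normality of eigenfunctions of the Laplacian,} Trans. Amer. Math. Soc. {\bf 361} (2009), 5377--5399.

\bibitem{Sh} T. Shioya, \emph{Metric Measure Geometry,} European Mathematical Society, 2016.

\bibitem{Su} V. N. Sudakov, \emph{Typical distributions of linear functionals in finite-dimensional spaces of high dimension,} Soviet Math. Dokl. {\bf 19} (1978), 1578--1582.

\bibitem{W97} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds,} Probab. Theory Related Fields {\bf 109} (1997), 417--424.

\bibitem{W10} F.-Y. Wang, \emph{Harnack inequalities on manifolds with boundary and applications,} J. Math. Pures Appl. {\bf 94} (2010), 304--321.

\bibitem{W14} F.-Y. Wang, \emph{Analysis for Diffusion Processes on Riemannian Manifolds,} World Scientific, 2014.

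\bibitem{Z} R. J. Zimmer, \emph{Extensions of ergodic group actions,} Illinois J. Math. {\bf 20} (1976), 373--409.

\end{thebibliography}
\end{document}
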